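\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\MF}{\mathfrak{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cl}{\mathrm{cl}}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Multiplicative independence of\\ special values of modular functions}
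\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Pila and Tsimerman proved that only finitely many $n$-tuples of distinct singular moduli are minimally multiplicatively dependent. Fowler extended this to the modular functions of level one that satisfy a certain ``divisor condition'', and left the general case open. We settle this problem, in every level. Our ``\emph{independence theorem}'' states that the finiteness holds for every modular function with a zero or a pole in the upper half plane, even modulo subgroups of $\C^\times$ of finite rank, provided that the CM points are not linked by isogenies of finitely many degrees. These degrees do not depend on $n$, and in level one the proviso only asks that the points be distinct. The statement fails for every modular unit. Using the recently announced zero-free half-plane for Dirichlet $L$-functions, we also bound the discriminants in a relation of length $n$ by $\exp(Cn^3)$, where $C$ is effective for algebraic data.
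\end{abstract}

\section{Introduction}
\label{s1}
This paper concerns multiplicative relations among the values of a modular function $f$ at \emph{CM points}, i.e.\ at imaginary quadratic points $\tau$ of the upper half plane $\HH$. Put $E_\tau := \C/(\Z\tau+\Z)$, and let $\Delta(\tau)$ be the discriminant of its endomorphism ring. For a positive integer $M$, we say that $\tau$ and $\tau'$ are \emph{$M$-linked} if there is a cyclic isogeny $E_\tau \to E_{\tau'}$ of degree dividing $M$; so ``$1$-linked'' means $j(\tau)=j(\tau')$. We prove the following (cf.\ \S \ref{s4}).

\begin{mthm}[independence theorem]
\label{main}
Let $f \neq 0$ be a modular function of level $N$, with complex coefficients, that has a zero or a pole in $\HH$. There is a positive integer $M$, depending only on $f$ and dividing a power of $N$, with the following property. Let $A \subseteq \C^\times$ be a subgroup of finite rank. Let $\tau_1,\dots,\tau_n$ be CM points, none a zero or pole of $f$ and no two $M$-linked, such that
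\begin{equation}
\label{rel}
 f(\tau_1)^{a_1}\cdots f(\tau_n)^{a_n} \in A \qquad \text{for some } a_1,\dots,a_n \in \Z\setminus\{0\}.
\end{equation}
\begin{enumerate}
\item The numbers $|\Delta(\tau_i)|$ are bounded in terms of $f$, $A$ and $n$.
\item Granting Theorem \ref{zerofree}, we have $|\Delta(\tau_i)| \leq \exp(Cn^3)$ with $C=C(f,A)$. If $f$ has its Fourier coefficients in a number field $k$ and $A \subseteq k^\times$, then $C$ is effectively computable from $f$ and $k$.
\end{enumerate}
\end{mthm}

Theorem \ref{zerofree} is the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{QRH}. It is used only for part (2) and its consequence, Corollary \ref{count}. When $N=1$ we have $M=1$, and every nonconstant $f \in \C(j)$ has a zero or a pole in $\HH$. Together with the functional statement behind the theorem (Theorem \ref{functional}), this gives:

\begin{mcor}
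\label{levelone}
Let $f \in \C(j)$ be nonconstant. Pairwise distinct functions $f(g_1z),\dots,f(g_nz)$ with $g_i \in GL_2^+(\Q)$ are multiplicatively independent modulo constants. Moreover, for each $n$ and each $A$ of finite rank, only finitely many $n$-tuples of distinct nonzero CM values of $f$ satisfy (\ref{rel}).
\end{mcor}

\paragraph{Background}
For $f=j$ and $A=\{1\}$, Corollary \ref{levelone} is the theorem of Pila and Tsimerman \cite{PT17}, who proved it as a case of the Zilber--Pink conjecture. Their proof of the functional statement uses trees of lattices. Fowler \cite{Fowler} found another proof, which looks at zeros and poles of greatest imaginary part. It applies when $f\in\C(j)$ satisfies the \emph{divisor condition}: a highest zero or pole $w$ has no zero or pole of the form $w+s$ with $0<s<1$. Under this condition he obtained the finiteness statement, both for $A=\{1\}$ and, when $f \in \Qb(j)$, for $A$ of finite rank. He isolated the functional independence as Condition 5.1 of \cite{Fowler}, and noted at the end of \S 2 there that no obstruction to it was apparent for arbitrary $f$. Aslanyan, Eterovi\'c and Fowler \cite{AEF} later treated differences of singular moduli. Explicit bounds for $f=j$ and $n \leq 3$ are due to Riffaut \cite{Riffaut} and Bilu, Gun and Tron \cite{BGT}.

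A related line of work studies the images of special points in algebraic groups; see Buium and Poonen \cite{BP}, Pila and Tsimerman \cite{PT22}, and, for general Shimura varieties and commutative groups, Fu and Zhao \cite{FZ}. For each fixed $n$, the last two papers give independence outside finitely many special subvarieties. These subvarieties may depend on $n$, and they are not determined. Fowler's problem amounts to deciding whether any occur besides the trivial ones.

\paragraph{Contribution}
In \S \ref{s3} we prove functional independence for every modular function that has a zero or a pole in $\HH$. We use both of the earlier ideas, the trees of \cite{PT17} at the primes outside the level and the highest zeros of \cite{Fowler} at the primes dividing it. The new point is to choose an extremal member of the family of translates and an extremal point of the divisor, one prime after another. The two can then be placed so that they touch only there, which makes any hypothesis on the shape of the divisor unnecessary.

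In \S \ref{s4} we pass to special values. A Frobenius element acts on them in two ways: as a power map modulo a prime, and, by the reciprocity law, as an isogeny. The first description bounds the exponents in a relation (\S \ref{s4.1}). Part (1) then follows by the point-counting strategy of Pila and Zannier, as in \cite{PT17,Fowler} (\S \ref{s4.2}). The second description produces a new equation for the tuple $(j(\tau_i))_i$ from each split prime, as in Edixhoven's approach to the Andr\'e--Oort conjecture \cite{Edixhoven}. That method uses primes larger than the degree of the variety to be cut. We show that for our equations all but logarithmically many primes will do (\S \ref{s4.3}), and this leads to the singly exponential bound in part (2) (\S \ref{s4.4}). The hypotheses of Theorem \ref{main} cannot be dropped; see Remark \ref{sharp}.

\section{Preliminaries}
\label{s2}
Here we fix notation and state the results that we quote. For modular functions and complex multiplication we refer to \cite{Lang,Shimura}. The absolute logarithmic Weil height is denoted by $\hgt$, and $\Qb \subseteq \C$.

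\subsection{Modular functions and trees}
\label{s2.1}
Let $\MF_N$ be the field of complex modular functions of level $N$, i.e.\ the function field of the compactification of $Y(N)=\Gamma(N)\backslash \HH$. It is Galois over $\C(j)$ with group $SL_2(\Z/N\Z)/\pm 1$. A \emph{modular unit} is a modular function with no zero or pole in $\HH$; nonzero constants are included.

Put $G:=GL_2^+(\Q)$. For $g \in G$, let $\deg g$ be the determinant of a primitive integral multiple of $g$. It is unchanged by inversion and by multiplication with $SL_2(\Z)$ on either side. The modular polynomial $\Phi_m(X,Y)\in\Z[X,Y]$ detects cyclic isogenies of degree $m$, and the roots of $\Phi_m(j\circ g,Y)$ are the functions $j \circ h$ with $\deg(hg^{-1})=m$. For $z \in \HH$ define $\iota_z:\Q^2 \to \C$ on row vectors by $(a,b)\mapsto az+b$. Then $j(gz)$ is the $j$-invariant of the lattice $\iota_z(\Z^2g)$.

For a prime $p$, the homothety classes of $\Z_p$-lattices in $\Q_p^2$ are the vertices of a tree, on which $G$ acts from the right. Let $o_p$ be the class of $\Z_p^2$. Its $p+1$ neighbours correspond to the points of $\mathbb{P}^1(\F_p)$. By the theory of elementary divisors,
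\begin{equation}
\label{distance}
 \deg (gh^{-1}) = \prod_p p^{\,\mathrm{dist}(o_pg,\;o_ph)}.
\end{equation}
We shall also use that $\Gamma(R) \to \prod_{p \in S} SL_2(\F_p)$ is surjective for any finite set $S$ of primes not dividing $R$.

\begin{lem}
\label{level}
We have $g\,\Gamma(N\deg g)\,g^{-1} \subseteq \Gamma(N)$ for $g \in G$. If $f \in \MF_N$ and $\deg h=m\ell$ with a prime $\ell \nmid mN$, then $f\circ h \in \MF_{mN}\MF_\ell$.
\end{lem}
\begin{proof}
Take $g$ and $h$ primitive and integral. The first claim holds because $(\deg g)g^{-1}$ is integral. For the second, we need $f \circ h$ to be fixed by every $\gamma \in \Gamma(mN)$ with $\gamma \equiv \pm 1 \pmod \ell$. For such $\gamma$ we have $h(\gamma-1)h^{-1} \in NM_2(\Z_p)$ for $p \neq \ell$, and $h(\gamma\mp1)h^{-1} \in M_2(\Z_\ell)$. Hence $h\gamma h^{-1} \in \Gamma(N)$.
\end{proof}

\subsection{Complex multiplication}
\label{s2.2}
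Let $\MF_N^0 \subseteq \MF_N$ consist of the functions with Fourier coefficients in $\Q(\zeta_N)$. This field is Galois over $\Q(j)$, and it gives $Y(N)$ a model over $\Qb$ in which CM points are algebraic. For a CM point $\tau$ of discriminant $\Delta$, put $K_\tau := \Q(\tau)$, and let $H_\tau$ be generated over $K_\tau$ by the finite values at $\tau$ of the functions in $\MF_N^0$. The following facts are classical.
\begin{description}
\item[(CM1)] $H_\tau$ is Galois over $\Q$, unramified outside $N\Delta$, and abelian over $K_\tau$. It has degree at most $N^2$ over the ring class field $K_\tau(j(\tau))$. Complex conjugation acts by inversion on $\Gal(K_\tau(j(\tau))/K_\tau)$.
\item[(CM2)] $j(\tau)$ is an algebraic integer, whose conjugates are the singular moduli of discriminant $\Delta$. Their number is the class number $\cl(\Delta)$.
\item[(CM3)] (\emph{Reciprocity law.}) If $\ell$ is a prime with $(\frac{\Delta}{\ell})=1$, and $\sigma \in \Gal(\Qb/\Q)$ is a Frobenius element at a place above $\ell$, then $\Phi_\ell(j(\tau),\sigma j(\tau))=0$.
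\end{description}

For $D \geq 16$, let $\LL(D)$ be the minimum of $1$ and of the values $L(1,\chi_d)$ over the fundamental discriminants $-D \leq d<0$. Siegel's theorem gives $\LL(D) \gg_\epsilon D^{-\epsilon}$ for every $\epsilon>0$.

\begin{lem}
\label{estimates}
If $\tau$ has discriminant $\Delta$ with $|\Delta| \leq D$, then, with effective absolute constants,
\[
 \cl(\Delta) \gg \LL(D)\,|\Delta|^{2/5}, \qquad \hgt(j(\tau)) \ll \LL(D)^{-1}(\log D)^2 .
\]
\end{lem}
\begin{proof}
Write $\Delta=c^2d$ with $d$ fundamental. The class number formulas give $\cl(\Delta) \geq \cl(d)\varphi(c)/3$ and $\cl(d) \geq |d|^{1/2}L(1,\chi_d)/\pi$, whence the first bound.

A reduced form of discriminant $d$ with first coefficient $a$ has $a \leq |d|^{1/2}$, and the corresponding singular modulus satisfies $\log^+|j| \leq \pi |d|^{1/2}/a+O(1)$. The number of such forms is at most the number of ideals of norm $a$, hence at most the number of divisors of $a$. Summing over $a$ and dividing by $\cl(d)$ gives the second bound for $c=1$. In general $E_\tau$ has an isogeny of degree $c$ to a curve of discriminant $d$, and such an isogeny changes $\hgt(j)$ by at most $10+12\log c$ \cite{Pazuki}.
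\end{proof}

\subsection{Special points and split primes}
\label{s2.3}
For part (1) of Theorem \ref{main} we use the counting theorem of Pila and Wilkie, in Pila's form for algebraic points, and Pila's Ax--Lindemann theorem. The \emph{algebraic part} of a subset of $\R^s$ is the union of its connected semialgebraic subsets of positive dimension.

\begin{thm}[\S 3 and \S 6 of \cite{Pila}]
\label{pila}
The following hold.
\begin{enumerate}
\item Let $(X_t)$ be a family of subsets of $\R^s$ definable in $\R_{\mathrm{an},\exp}$, and let $\epsilon>0$. Outside its algebraic part, $X_t$ has $O(T^\epsilon)$ points whose coordinates have degree at most $2$ and multiplicative height at most $T$, uniformly in $t$.
\item Let $W \subseteq \C^n$ be Zariski closed. Every point of the algebraic part of $j^{-1}(W) \subseteq \HH^n$ lies on a weakly special subvariety of positive dimension contained in $j^{-1}(W)$.
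\end{enumerate}
\end{thm}

Here a weakly special subvariety of $\HH^n$ is one defined by equations $z_i=\mathrm{const}$ and $z_i=gz_{i'}$ with $g \in G$.

For part (2) we use two other results. If $Y \subseteq \C^2$ and $\ell$ is a prime, let $T_\ell Y$ be the set of $(x_1,x_2)$ such that $\Phi_\ell(x_1,y_1)=\Phi_\ell(x_2,y_2)=0$ for some $(y_1,y_2) \in Y$.

\begin{thm}[a case of Theorem 4.1 of \cite{Edixhoven}]
\label{edixhoven}
Let $Y \subseteq \C^2$ be an algebraic curve of degree $\delta$, each irreducible component of which contains a pair of singular moduli. If $Y \subseteq T_\ell Y$ for a prime $\ell>\max(\delta,13)$, then each component is a horizontal line, a vertical line, or a curve $\Phi_m=0$.
\end{thm}

\begin{thm}[zero-free half-plane; \cite{QRH}]
\label{zerofree}
No Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.
\end{thm}

\begin{lem}
\label{split}
Grant Theorem \ref{zerofree}. Then $\LL(D) \gg 1/\log D$ effectively. Moreover there is an effective absolute constant $c_0$ with the following property. If $\Delta_1,\dots,\Delta_n$ are negative discriminants with $|\Delta_i| \leq D$, and $\log X \geq c_0(n+\log\log D)$, then $(X,2X]$ contains at least $X^{1/2}$ primes $\ell$ with $(\frac{\Delta_i}{\ell})=1$ for all $i$.
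\end{lem}
\begin{proof}
The first claim is Hecke's bound in the absence of an exceptional zero (Theorem 11.4 of \cite{MV}). For the second, put $q:=|\Delta_1\cdots\Delta_n|$. For a character $\chi$ modulo $q$, the explicit formula (Chapter 12 of \cite{MV}) gives
\[
 \sum_{X<\ell\leq 2X}\chi(\ell)\log \ell = \epsilon_\chi X+O\bigl(X^{7/8}\log^2(qX)\bigr),
\]
where $\epsilon_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise. Expand $2^{-n}\prod_i(1+(\frac{\Delta_i}{\ell}))$ for $\ell \nmid q$. We find that the sum of $\log \ell$ over the primes in question is at least $2^{-n}X-O(X^{7/8}\log^2(qX))$. Both $2^n$ and $\log q$ are at most $X^{1/c_0}$, so the claim follows for large $c_0$.
\end{proof}

\section{Translates of a modular function}
\label{s3}
This section proves the functional independence statement. It is really a statement about divisors, so we work with the following objects.

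\begin{defn}[divisor of level $N$]
A \emph{divisor of level $N$} is a $\Gamma(N)$-invariant function $\D:\HH \to \Z$ supported on finitely many $\Gamma(N)$-orbits.
\end{defn}

If $0 \neq f \in \MF_N$, then $\D(z):=\mathrm{ord}_zf$ is such a divisor, and the orders of $f \circ g$ are given by $\D\circ g$. We first show that any linear relation among translates $\D \circ g_i$ involves two translates at bounded distance (\S \ref{s3.1}). We then show that the primes outside $N$ can be removed from any relation (\S \ref{s3.2}). The two facts are combined in \S \ref{s3.3}.

\subsection{Highest points}
\label{s3.1}
The following argument adapts that of Fowler (\S 2 of \cite{Fowler}).

\begin{lem}
\label{highest}
Let $\D \neq 0$ be a divisor of level $N$. There is a finite set $\mathcal{E}(\D)$ of positive integers with the following property. If $I$ is finite and nonempty, and $\sum_{i \in I}a_i\,\D\circ g_i=0$ with $g_i \in G$ and all $a_i \neq 0$, then $\deg(g_{i'}g_i^{-1}) \in \mathcal{E}(\D)$ for some $i \neq i'$.
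\end{lem}
\begin{proof}
The functions $\D\circ\gamma$ with $\gamma \in SL_2(\Z)$ are finitely many nonzero divisors of level $N$. For each $\epsilon>0$, the support of each has only finitely many points modulo $N\Z$ with imaginary part at least $\epsilon$. So there is a finite set $\Omega \subseteq \HH$ such that the highest points of each support exist and lie in $\Omega+N\Z$. For $w,w' \in \Omega$, exactly one map $z \mapsto rz+s$ with $r>0$ and $s \in \R$ sends $w$ to $w'$. Let $\mathcal{E}(\D)$ consist of the degrees of those of these maps for which $r,s \in \Q$.

Write $g_i=\gamma_i\beta_i$ with $\gamma_i \in SL_2(\Z)$ and $\beta_i$ upper triangular. Choose a highest point $z$ in the union of the supports of the $\D\circ g_i$. By the relation, $z$ lies in two of these supports, with indices $i \neq i'$, and it is a highest point of both. Now $\beta_i$ and $\beta_{i'}$ multiply imaginary parts by positive constants, so $\beta_iz$ and $\beta_{i'}z$ lie in $\Omega+N\Z$. Thus $\beta_{i'}\beta_i^{-1}$ is one of the above maps, up to integral translations on both sides. Its degree is that of $g_{i'}g_i^{-1}$.
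\end{proof}

\subsection{Removing the primes outside the level}
\label{s3.2}
Call $z,z' \in \HH$ equivalent if there is an isogeny $E_z \to E_{z'}$ whose degree divides a power of $N$, and call the equivalence classes \emph{$N$-classes}. For an $N$-class $\OO$, let $\D_\OO$ agree with $\D$ on $\OO$ and vanish elsewhere. This is again a divisor of level $N$, and it is nonzero for only finitely many $\OO$.

\begin{prop}
\label{trees}
Let $\D \neq 0$ be a divisor of level $N$, and suppose that $\sum_{i=1}^n a_i\,\D\circ g_i=0$ with $n \geq 1$. Then there are a nonempty set $I \subseteq \{1,\dots,n\}$ and an $N$-class $\OO$ with $\D_\OO \neq 0$, such that $\deg(g_{i'}g_i^{-1})$ divides a power of $N$ for all $i,i' \in I$, and
\begin{equation}
\label{subrelation}
 \sum_{i \in I}a_i\,\D_\OO\circ g_i=0.
\end{equation}
\end{prop}
\begin{proof}
We first choose $I$. Let $p_1,\dots,p_s$ be the primes that divide some $\deg(g_{i'}g_i^{-1})$ but do not divide $N$. Starting from $I_0:=\{1,\dots,n\}$, define $I_t$ inductively as follows. The vertices $o_{p_t}g_i$ with $i \in I_{t-1}$ span a finite subtree. Take one of them, $v_t$, that is a leaf or the only vertex of this subtree. Then $v_t$ has a neighbour $v_t'$ through which the paths from $v_t$ to all the others pass. Put
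\[
 I_t:=\{i \in I_{t-1} \mid o_{p_t}g_i=v_t\}, \qquad I:=I_s .
\]
By (\ref{distance}), the degrees within $I$ divide a power of $N$. Multiplying all $g_i$ on the right by one element of $G$, we may assume that $g_i=1$ for some $i \in I$. Then $v_t=o_{p_t}$ for all $t$, and $\deg g_i$ divides a power of $N$ for $i \in I$.

Secondly we choose $\OO$. Fix $w$ in the support of $\D$, and put $V:=\Q w+\Q$. Let $\mathcal{B}$ be the nonempty set of lattices in $V$ whose $j$-invariant lies in the finite set $j(\mathrm{supp}\,\D)$. In the tree of $V\otimes\Q_p$ we define a subtree $\mathcal{A}_p$, in such a way that the distance $\rho_p$ to $\mathcal{A}_p$ is bounded on $\mathcal{B}$.
\begin{itemize}
\item If $w$ is not a CM point, let $\mathcal{A}_p$ be any single vertex. A homothety between two lattices of $V$ is rational, so $\mathcal{B}/\Q^\times$ is finite, and $\rho_p$ is bounded on $\mathcal{B}$.
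\item If $w$ is a CM point, then $V$ is an imaginary quadratic field, with ring of integers $O$. Let $\mathcal{A}_p$ consist of the classes of $O$-stable lattices. It is a subtree because sums of stable lattices are stable. If the multiplier ring of $\Lambda$ has conductor $c$, then $cO\Lambda \subseteq \Lambda \subseteq O\Lambda$, so $\rho_p(\Lambda) \leq \mathrm{ord}_p\,c$. Only finitely many conductors occur in $\mathcal{B}$.
\end{itemize}
In the second case a stable lattice is free of rank one over $O\otimes\Z_p$, so at most two of its $p+1 \geq 3$ neighbours are stable. Hence in both cases every vertex $v$ has a neighbour $v^+$ that is farther from $\mathcal{A}_p$. If the path from $v$ to a vertex $u$ passes through $v^+$, then $\rho_p(u)>\rho_p(v)$. Now choose $\Lambda_0 \in \mathcal{B}$ for which the vector
\[
 \rho(\Lambda_0):=(\rho_{p_1}(\Lambda_0),\dots,\rho_{p_s}(\Lambda_0))
\]
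is lexicographically greatest. Let $\OO$ be the $N$-class of $\C/\Lambda_0$. It meets the support of $\D$ because $\Lambda_0 \in \mathcal{B}$.

Finally we verify (\ref{subrelation}) at a point $z$. If $z \notin \OO$, then $g_iz \notin \OO$ for all $i \in I$, and there is nothing to prove. If $z \in \OO$, there is $\mu \in \C^\times$ such that $\iota:=\mu\iota_z$ maps $\Z^2$ onto a sublattice of $\Lambda_0$ whose index divides a power of $N$. Then $\iota$ identifies $\Q^2$ with $V$, and $o_{p_t}$ with the vertex of $\Lambda_0$.

By Lemma \ref{level} there is $e$ such that $\D\circ g_i$ is $\Gamma(N^e)$-invariant for all $i \in I$. Since $SL_2(\F_p)$ is transitive on $\mathbb{P}^1(\F_p)$, we can choose $\gamma \in \Gamma(N^e)$ such that, for every $t$, the vertex $\iota(v_t'\gamma)$ is a neighbour of the vertex of $\Lambda_0$ that is farther from $\mathcal{A}_{p_t}$. Let $i \in I_{t-1}\setminus I_t$, and put $\Lambda:=\iota(\Z^2g_i\gamma)$. At $p_1,\dots,p_{t-1}$ the lattices $\Lambda$ and $\Lambda_0$ define the same vertices, while $\rho_{p_t}(\Lambda)>\rho_{p_t}(\Lambda_0)$. So $\rho(\Lambda)$ is lexicographically greater than $\rho(\Lambda_0)$, and $\Lambda \notin \mathcal{B}$. As $\Lambda$ has $j$-invariant $j(g_i\gamma z)$, it follows that $\D(g_i\gamma z)=0$. The given relation, evaluated at $\gamma z$, therefore reads
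\[
 0=\sum_{i \in I}a_i\,\D(g_i\gamma z)=\sum_{i \in I}a_i\,\D(g_iz)=\sum_{i \in I}a_i\,\D_\OO(g_iz). \qedhere
\]
\end{proof}

\subsection{Functional independence}
\label{s3.3}
We can now prove the main result of this section. For $N=1$ it shows that Condition 5.1 of \cite{Fowler} always holds, which is the first assertion of Corollary \ref{levelone}.

\begin{thm}[functional independence]
\label{functional}
Suppose that $0 \neq f \in \MF_N$ is not a modular unit. There is a positive integer $M_0(f)$, dividing a power of $N$, with the following property. If $g_1,\dots,g_n \in G$ and $\deg(g_{i'}g_i^{-1}) \nmid M_0(f)$ for all $i \neq i'$, then $\prod_i(f\circ g_i)^{a_i}$ is a modular unit only when all $a_i$ are zero.
\end{thm}
\begin{proof}
Let $\D \neq 0$ be the divisor of $f$ on $\HH$. Consider the finite union of the sets $\mathcal{E}(\D_\OO)$ with $\D_\OO \neq 0$, and let $M_0(f)$ be the least common multiple of those of its members that divide a power of $N$.

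Suppose that the product is a modular unit and that some $a_i$ is nonzero. Discarding indices, we may assume that all are nonzero. Then $\sum_i a_i\,\D\circ g_i=0$. Apply Proposition \ref{trees}, and then apply Lemma \ref{highest} to (\ref{subrelation}). We obtain $i \neq i'$ such that $\deg(g_{i'}g_i^{-1})$ lies in $\mathcal{E}(\D_\OO)$ and divides a power of $N$. So it divides $M_0(f)$, a contradiction.
\end{proof}

\section{The independence theorem}
\label{s4}
This section proves Theorem \ref{main}. We reduce to algebraic data and bound the exponents (\S \ref{s4.1}), and then prove part (1) (\S \ref{s4.2}). After studying how the equations given by split primes cut a subvariety (\S \ref{s4.3}), we prove part (2) (\S \ref{s4.4}).

\subsection{Relations with small exponents}
\label{s4.1}
We begin by removing transcendental coefficients.

\begin{lem}
\label{specialize}
It suffices to prove Theorem \ref{main} for $f \in k\MF_N^0$, with $k^\times$ in place of $A$, where $k$ is a number field and $M$ is independent of $k$.
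\end{lem}
\begin{proof}
Replacing $f$ by $1/f$ if necessary, assume that $f$ vanishes at $z_0 \in Y(N)$. Let $\mathcal{R}$ be the coordinate ring of $Y(N)$ over $\Qb$. Write $f=U/U'$ with $U,U' \in \mathcal{R}\otimes\C$, where $U(z_0)=0$ and $U'(z_0) \neq 0$. Take a finitely generated $\Qb$-algebra $S \subseteq \C$ over which $U,U'$ and $z_0$ are defined. We may assume that $S$ contains the inverses of $U'(z_0)$ and of one nonzero coefficient of $U$ in a $\Qb$-basis of $\mathcal{R}$. Choose a $\Qb$-algebra homomorphism $\pi:S \to \Qb$. Then $\bar f:=\pi(U)/\pi(U')$ is nonzero and vanishes at $\pi(z_0)$. It was chosen without reference to $A$.

Let $S_\pi \subseteq \C$ be the localization of $S$ at $\ker\pi$. For a CM point $\tau$ outside the finite zero set of $\pi(UU')$, we have $f(\tau) \in S_\pi^\times$ and $\pi(f(\tau))=\bar f(\tau)$. Adjoin to $A$ the finite nonzero values of $f$ on that zero set. Its CM points have bounded discriminants, and they can now be deleted from (\ref{rel}). Applying $\pi$ to what remains gives a relation for $\bar f$ with value in $\pi(A\cap S_\pi^\times)$. This subgroup of $\Qb^\times$ has finite rank, so each of its elements has a power in one fixed number field.
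\end{proof}

From now on $f \in k\MF_N^0$, where $k$ is Galois over $\Q$ and contains $\zeta_N$. By a \emph{conjugate} of $f$ we mean one of its finitely many conjugates over $\Q(j)$. They lie in $k\MF_N^0$. None is a modular unit, since being one means that the function and its inverse are integral over $\Qb[j]$. We define
\[
 M:=\mathrm{lcm}\,\{M_0(f') \mid f' \text{ is a conjugate of } f\}.
\]

Let $\Sigma$ be the finite set of $j$-invariants of the zeros and poles in $\HH$ of all conjugates of $f$. Choose $D_0 \geq 16$ that bounds $|\Delta|$ for the singular moduli in $\Sigma$. Enlarge $k$, keeping it Galois, so that it contains the finite values of $f$ at all CM points with $|\Delta| \leq D_0$. Such points can then be deleted from any relation. So we have to bound $D$ in the following situation:
\begin{equation}
\label{setup}
\begin{gathered}
 \prod_{i=1}^n f(\tau_i)^{a_i}=c \in k^\times, \quad a_i \neq 0, \quad \text{no two } \tau_i \text{ are $M$-linked},\\
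 D_0<|\Delta_i| \leq |\Delta_1|=D, \quad \text{where } \Delta_i:=\Delta(\tau_i).
\end{gathered}
\end{equation}

Consider the group of all $b \in \Z^n$ with $\prod_i f(\tau_i)^{b_i} \in k^\times$. Choose in it a vector with nonzero first coordinate and minimal support, and discard the indices outside that support. The group then has rank one. Indeed, otherwise it would contain a nonzero vector with first coordinate $0$, which could be used to shrink the support. We assume this rank-one property throughout. We put
\[
 \lambda:=n+\log\log D,
\]
and we let $C,C_1,\dots$ denote positive effective constants depending only on $f$ and $k$.

The next lemma uses the Frobenius congruence, as in the work of Amoroso, Dvornicich and Zannier on heights in abelian extensions \cite{AD,AZ}, together with the usual Vandermonde argument. We include the proof because we need its dependence on $n$.

\begin{lem}
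\label{gap}
The field $L:=kH_{\tau_1}\cdots H_{\tau_n}$ contains at most $C$ roots of unity. Every other $\alpha \in L^\times$ satisfies $\hgt(\alpha) \geq e^{-C\lambda}$.
\end{lem}
\begin{proof}
Let $w$ be the number of roots of unity in $L$, let $\kappa$ be complex conjugation, and let $\sigma \in \Gal(\Qb/\Q)$. By (CM1), $\kappa\sigma^2\kappa\sigma^2$ is trivial on each ring class field. So its $e$-th power is trivial on $L$, where $e:=[k:\Q]\,(N^2)!$. On roots of unity this power acts as $\sigma^{4e}$. Hence $(\Z/w\Z)^\times$ has exponent dividing $4e$, which bounds $w$.

Put $K:=kK_{\tau_1}\cdots K_{\tau_n}$ and $d:=[K:\Q] \leq 2^n[k:\Q]$; the extension $L/K$ is abelian. By Chebyshev's estimate there is a prime $p \leq C_1n\log D$ that does not divide $2N\,\mathrm{disc}(k)\prod_i\Delta_i$. It is unramified in $L$. Let $\mathfrak{p}$ be a prime of $K$ above $p$, with norm $q$ and Frobenius $\phi \in \Gal(L/K)$. As $\Gal(K/k)$ is killed by $2$, we have $q \leq p^{2[k:\Q]}$.

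Give each place $v$ of $L$ the weight $[L_v:\Q_v]/[L:\Q]$, and let $|\cdot|_v$ extend the standard absolute value of $\Q_v$. The places above $\mathfrak{p}$ have total weight at least $1/d$. If $\alpha$ is not a unit at such a place, then $\bigl|\log|\alpha|_v\bigr| \geq \log p>1$, so these places have total weight at most $2\hgt(\alpha)$. We may assume that $\hgt(\alpha) \leq 1/(4d)$. Then $\beta:=\alpha^q/\phi(\alpha)$ satisfies $|\beta-1|_v \leq 1/p$ on a set of places of weight at least $1/(2d)$. Also $(q-1)\hgt(\alpha) \leq \hgt(\beta) \leq (q+1)\hgt(\alpha)$, so $\beta$ is not a root of unity.

Put $T:=64d^2$, and consider
\[
 \det(\beta^{st})_{0 \leq s,t<T}=\prod_{0\le s<t<T}(\beta^t-\beta^s) \neq 0 .
\]
On the above set of places its absolute value is at most $p^{-T(T-1)/2}$. At other finite places it is at most $\max(1,|\beta|_v)^{T^3}$. At infinite places Hadamard's inequality gives the latter bound multiplied by $T^{T/2}$. The product formula yields
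\[
 T^2\,\hgt(\beta) \geq \frac{T-1}{4d}-\frac{\log T}{2} \geq 1 .
\]
Thus $\hgt(\alpha) \geq (8d)^{-4}(q+1)^{-1} \geq e^{-C\lambda}$.
\end{proof}

A height gap gives small relations by Dirichlet's principle, as is well known (cf.\ \cite{LvdP}). We need a version modulo $k^\times$.

\begin{lem}
\label{exponents}
The relation (\ref{setup}) can be chosen with $|a_i| \leq \bigl(e^{C\lambda}\LL(D)^{-1}\bigr)^n$ for all $i$.
\end{lem}
\begin{proof}
For $\alpha \in L^\times$ put $\|\alpha\|:=\max_{\sigma \in \Gal(L/k)}\hgt(\sigma\alpha/\alpha)$. Then
\[
 \|\alpha\alpha'\| \leq \|\alpha\|+\|\alpha'\|, \qquad \|\alpha^m\|=|m|\,\|\alpha\|, \qquad \|\alpha\| \leq 2\hgt(\alpha),
\]
and $\|\cdot\|$ is invariant under multiplication by $k^\times$. Let $\eta$ be the lower bound in Lemma \ref{gap}, and $w$ the number of roots of unity in $L$. If $\|\alpha\|<\eta$, then every $\sigma\alpha/\alpha$ is a root of unity, so $\alpha^w \in k$.

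Put $\alpha_i:=f(\tau_i)$. Since $f$ is algebraic over $k(j)$, we have $\hgt(\alpha_i) \leq C_1(\hgt(j(\tau_i))+1)$. So Lemma \ref{estimates} gives $\|\alpha_i\| \leq H:=C_2\LL(D)^{-1}(\log D)^2$. Put $a:=\max_i|a_i|$ and $Q:=\lfloor nH/\eta\rfloor+2$. By Dirichlet's theorem there are integers $1 \leq t \leq Q^n$ and $b_i$ with $|b_i-ta_i/a| \leq 1/Q$. Then $\max_i|b_i|=t$, and
\[
 \Bigl\|\prod_i\alpha_i^{b_i}\Bigr\|=\frac1a\Bigl\|\prod_i\alpha_i^{ab_i-ta_i}\Bigr\| \leq \frac{nH}{Q}<\eta .
\]
Hence $\prod_i\alpha_i^{wb_i} \in k^\times$. By the rank-one property, the nonzero vector $(wb_i)_i$ is proportional to $(a_i)_i$, so none of its entries vanishes. They are at most $wQ^n$ in absolute value.
\end{proof}

From now on the exponents satisfy this bound.

\subsection{Finiteness}
\label{s4.2}
We turn the relation into algebraic equations for the point $x:=(j(\tau_1),\dots,j(\tau_n))$. Let $P(j,Y)$ be the minimal polynomial of $f$ over $\C(j)$. Its roots are the translates $f\circ\gamma$ with $\gamma \in SL_2(\Z)$, and $P \in k(X)[Y]$. For $\sigma \in \Gal(k/\Q)$, the polynomial $P^\sigma(j,Y)$ is again irreducible over $\C(j)$. So its roots are the $SL_2(\Z)$-translates of a single conjugate $f_\sigma$ of $f$.

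\begin{defn}[the functions $\Psi_m$]
Let $m$ be $1$ or a prime not dividing $\Delta_1\cdots\Delta_n$. We put
\begin{equation}
\label{psi}
 \Psi_m(X_1,\dots,X_n):=\prod_{\sigma \in \Gal(k/\Q)}\ \prod_{y_1,\dots,y_n}\ \prod_{u_1,\dots,u_n}\bigl(u_1^{a_1}\cdots u_n^{a_n}-\sigma c\bigr),
\end{equation}
where $y_i$ runs over the roots of $\Phi_m(X_i,Y)$, and $u_i$ over the roots of $P^\sigma(y_i,Y)$.
\end{defn}

\begin{lem}
\label{psilemma}
The function $\Psi_m$ lies in $\Q(X_1,\dots,X_n)$ and has the following properties.
\begin{enumerate}
\item It is regular wherever no $y_i$ lies in $\Sigma$, and its value there is given by (\ref{psi}), with roots counted with multiplicity. In particular it is regular at $x$.
\item Its numerator, in lowest terms, has degree at most $(C(m+1))^n\max_i|a_i|$.
\item We have $\Psi_\ell(x)=0$ for every prime $\ell$ such that $(\frac{\Delta_i}{\ell})=1$ for all $i$.
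\end{enumerate}
\end{lem}
\begin{proof}
Rationality follows from symmetry. The coefficients of the monic polynomial $P^\sigma$, and the inverse of its constant term, are regular outside $\Sigma$. So on the open set in (1), each $\sigma$ contributes the norm of an element of a finite free algebra, and norms commute with specialization. The roots of $\Phi_m(j(\tau_i),Y)$ have discriminant $\Delta_i$ or $m^2\Delta_i$, so they lie outside $\Sigma$. This proves (1).

For (2), fix $i$ and treat the other variables as constants. The degree in $X_i$ extends to the usual height on algebraic functions of $X_i$, which is subadditive for sums and for products. The root $y_i$ has height $1$, since $\Phi_m$ has the same degree in both variables. Hence $u_i$ has height at most $C_1$, and each factor of (\ref{psi}) has height at most $C_1|a_i|$. There are at most $[k:\Q]\bigl((m+1)\deg_YP\bigr)^n$ factors. Summing over $i$ gives (2).

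For (3), let $\sigma$ be a Frobenius element above $\ell$. By (CM3), $y_i:=\sigma j(\tau_i)$ is a root of $\Phi_\ell(j(\tau_i),Y)$. Moreover $u_i:=\sigma f(\tau_i)$ is a root of $P^\sigma(y_i,Y)$, and $\prod_iu_i^{a_i}=\sigma c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Fix $n$; in this proof implied constants may depend on $f,k,n$. Siegel's theorem and Lemmas \ref{estimates} and \ref{exponents} give $\cl(\Delta_1) \gg D^{1/3}$ and $|a_i| \ll D^{1/12}$.

Take a finite union of $SL_2(\Z)$-translates of the standard fundamental domain that maps onto $Y(N)$, and let $\mathfrak{D}$ be obtained from it by removing the points above $\Sigma$. By the Fourier expansions at the cusps, the restriction of $f$ to $\mathfrak{D}$ is definable in $\R_{\mathrm{an},\exp}$. With $\mathrm{Log}$ the principal logarithm, the sets
\[
 X_{b,\theta}:=\Bigl\{z \in \mathfrak{D}^n \Bigm| \sum_ib_i\,\mathrm{Log}\,f(z_i)=\theta\Bigr\} \qquad (b \in \R^n,\ \theta \in \C)
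\]
therefore form a definable family.

For $\sigma \in \Gal(\Qb/k)$, the number $\sigma f(\tau_i)$ is a root of $P(\sigma j(\tau_i),Y)$. So there are CM points $\tau_i' \in \mathfrak{D}$ of discriminant $\Delta_i$ with $j(\tau_i')=\sigma j(\tau_i)$ and $f(\tau_i')=\sigma f(\tau_i)$. No two of them are $M$-linked, since the $\Phi_m$ have rational coefficients. Each is a root of an integral quadratic polynomial with coefficients $O(D)$, so its real and imaginary parts have degree at most $2$ and multiplicative height $O(D)$.

By (CM2) we obtain $\gg D^{1/3}$ distinct tuples $\tau'$. For each of them, $\sum_ia_i\,\mathrm{Log}\,f(\tau_i')$ is a logarithm of $c$ whose imaginary part has absolute value at most $\pi\sum_i|a_i|$. Hence some $X_{a,\theta}$ with $e^\theta=c$ contains $\gg D^{1/4}$ of these tuples. Suppose that $D$ is sufficiently large. By Theorem \ref{pila} (1) with $\epsilon=1/5$, one tuple $\tau'$ lies in the algebraic part of $X_{a,\theta}$.

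Let $W$ be the zero set of the numerator of $\Psi_1$, so that $X_{a,\theta} \subseteq j^{-1}(W)$. By Theorem \ref{pila} (2), $j^{-1}(W)$ contains a curve through $\tau'$ of the following form: for some nonempty set $I$ and some $g_i \in G$, its coordinates are $g_iz$ for $i \in I$, and the constants $\tau_i'$ for $i \notin I$. One factor of $\Psi_1$ must vanish identically on this curve. Thus, for some $\sigma$ and some $\gamma_i \in SL_2(\Z)$, the function
\[
 \prod_{i \in I}f_\sigma(\gamma_ig_iz)^{a_i}
\]
is a nonzero constant. Since the curve passes through $\tau'$, we have $\deg(g_{i'}g_i^{-1}) \nmid M$ for distinct $i,i' \in I$. This contradicts Theorem \ref{functional}.
\end{proof}

The second assertion of Corollary \ref{levelone} follows, because distinct values of $f \in \C(j)$ come from points with distinct $j$-invariants.

\subsection{Cutting by split primes}
\label{s4.3}
Lemma \ref{psilemma} (3) supplies many equations for $x$. The next proposition shows that few of them can vanish on a given subvariety. Here the functional independence theorem is used a second time.

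\begin{prop}
\label{cut}
Let $Z \subseteq \C^n$ be an irreducible variety through $x$ of degree at most $\delta$, with coordinate functions $\xi_1,\dots,\xi_n$. Assume that $\xi_1$ is nonconstant, and that for each $i$ one of the following holds:
\begin{enumerate}
\item $\xi_i$ is constant;
\item $\xi_1$ and $\xi_i$ are algebraically independent;
\item $\Phi_{m_i}(\xi_1,\xi_i)=0$ for some $m_i \geq 1$.
\end{enumerate}
Then $\Psi_\ell$ vanishes identically on $Z$ for at most $n\log_2\delta$ primes $\ell>\max(N,5)$ not dividing $\Delta_1\cdots\Delta_n$.
\end{prop}
\begin{proof}
Let $J$ and $I$ be the sets of indices of types (2) and (3) respectively; thus $1 \in I$. Put $F:=\C(Z)$, and fix an algebraic closure $\bar F$. For $i \in J\cup\{1\}$, embed the field of all modular functions in $\bar F$ over $\C$ so that $j \mapsto \xi_i$, and let $\MF_m^{(i)}$ be the image of $\MF_m$. For $i=1$ we regard this embedding as an inclusion. Then $\xi_i=j\circ g_i$ with $\deg g_i=m_i$ for $i \in I$. Put $R:=N\prod_{i \in I}m_i$ and $S_\ell:=PSL_2(\F_\ell)$.

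We first specify the exceptional primes. A transcendence basis of $F$ made of coordinate functions generates a subfield of index at most $\delta$. Hence the algebraic closure of $\C(\xi_1)$ in $F$ has degree at most $\delta$ over $\C(\xi_1)$, and the same holds for $\C(\xi_1,\xi_i)$ with $i \in J$. The extensions $\MF_\ell^{(1)}/\C(\xi_1)$ have the pairwise non-isomorphic simple groups $S_\ell$, so they are linearly disjoint. Therefore at most $\log_2\delta$ of them meet $F$ nontrivially. The same argument applies to the extensions $\MF_\ell^{(1)}\MF_\ell^{(i)}/\C(\xi_1,\xi_i)$, whose groups are $S_\ell^2$. Finally, for $i \in I\setminus\{1\}$ we have $m_i \leq [\C(\xi_1,\xi_i):\C(\xi_1)] \leq \delta$. So after excluding at most $n\log_2\delta$ primes we have
\begin{equation}
\label{good}
 \ell \nmid R, \qquad \Gal(F\MF_\ell^{(1)}/F) \simeq S_\ell, \qquad \Gal(F\MF_\ell^{(1)}\MF_\ell^{(i)}/F) \simeq S_\ell^2 \quad (i \in J).
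\end{equation}

Fix such a prime $\ell$. Let $F'$ be the compositum of the following Galois extensions of $F$:
\[
 F\MF_R^{(1)}, \qquad F\MF_N^{(i)}, \qquad F\MF_\ell^{(i)} \qquad (i \in J).
\]
None of them contains $F\MF_\ell^{(1)}$. For the last kind this follows from (\ref{good}). For the others it follows from Dickson's classification of the subgroups of $SL_2(\F_p)$: a nonabelian simple subquotient of $SL_2(\Z/R\Z)$ is the alternating group $A_5$ or $S_p$ with $p \mid R$, whereas $\ell \geq 7$ and $\ell \nmid R$.

As $S_\ell$ is simple, each of the corresponding normal subgroups of $\Gal(\bar F/F)$ maps onto $S_\ell$. As $S_\ell$ is perfect, so does their iterated commutator, and hence their intersection. Thus $\Gal(F'\MF_\ell^{(1)}/F') \simeq S_\ell$. This group embeds in $\Gal(\MF_R^{(1)}\MF_\ell^{(1)}/\MF_R^{(1)})$, which has order at most $|S_\ell|$. Consequently
\begin{equation}
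\label{intersection}
 F'\cap\MF_R^{(1)}\MF_\ell^{(1)}=\MF_R^{(1)}.
\end{equation}

Now suppose that $\Psi_\ell$ vanishes on $Z$. The open set of Lemma \ref{psilemma} (1) contains $x$, and hence the generic point of $Z$. So $\prod_iu_i^{a_i}=\sigma c$ for some $\sigma$ and some choice of roots $y_i,u_i \in \bar F$. If $\xi_i$ is constant, then $u_i \in \C^\times$. If $i \in J$, then $u_i \in \MF_N^{(i)}\MF_\ell^{(i)} \subseteq F'$ by Lemma \ref{level}. If $i \in I$, then $u_i=f_\sigma\circ h_i$ with $\deg(h_ig_i^{-1})=\ell$. In this case $\deg h_i=m_i\ell$, so $u_i \in \MF_R^{(1)}\MF_\ell^{(1)}$ by the same lemma. It follows from (\ref{intersection}) that
\[
 U:=\prod_{i \in I}(f_\sigma\circ h_i)^{a_i}
\]
is invariant under $\Gamma(R)$.

Choose $\gamma \in \Gamma(R)$ with no fixed point on $\mathbb{P}^1(\F_\ell)$. The identity $U\circ\gamma=U$ is a multiplicative relation, with nonzero exponents, among the translates of $f_\sigma$ by the $2|I|$ matrices $h_i$ and $h_i\gamma$. We compute their relative degrees by (\ref{distance}). For $p \neq \ell$ we have $o_ph_i\gamma=o_ph_i=o_pg_i$, while $o_\ell h_i$ and $o_\ell h_i\gamma$ are distinct neighbours of $o_\ell$. So two matrices with the same index have relative degree $\ell^2$, which does not divide $M$. Two matrices with indices $i \neq i'$ have relative degree divisible by $m:=\deg(g_{i'}g_i^{-1})$. The equation $\Phi_m(\xi_i,\xi_{i'})=0$ holds on $Z$, and so at $x$; hence $m \nmid M$. This contradicts Theorem \ref{functional}.
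\end{proof}

\subsection{The explicit bound}
\label{s4.4}
In this subsection we grant Theorem \ref{zerofree}. Call a prime $\ell$ \emph{split} if $(\frac{\Delta_i}{\ell})=1$ for all $i$.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Lemmas \ref{split} and \ref{exponents} give $\log|a_i| \leq Cn\lambda$. Put $X:=e^{c_1\lambda}$, with $c_1 \geq c_0$ to be chosen. By Lemma \ref{psilemma} (2), for split primes $\ell \leq 2X$ the numerator of $\Psi_\ell$ has degree at most
\[
 \Theta:=\exp\bigl((c_1+C_1)n\lambda\bigr),
\]
where $C_1$ does not depend on $c_1$. Since $n \leq \lambda$, we can fix $c_1$, depending only on $f$ and $k$, such that $X>\max(N,13)$ and $n^2\log_2\Theta<X^{1/2}$. We claim that
\begin{equation}
\label{classbound}
 \cl(\Delta_1) \leq 18\,\Theta^{4n}.
\end{equation}

Starting from $Y_0:=\C^n$, we construct varieties $Y_t \ni x$, defined and irreducible over $\Q$, of codimension $t$ and degree at most $\Theta^t$. Let $Z$ be a geometric component of $Y_t$ through $x$. Suppose that $Z$ satisfies the hypotheses of Proposition \ref{cut}. That proposition excludes fewer than $X^{1/2}$ primes. So by Lemma \ref{split} there is a split prime $\ell \in (X,2X]$ such that $\Psi_\ell$ does not vanish on $Z$. Its numerator vanishes at $x$ by Lemma \ref{psilemma}. Intersect $Y_t$ with the zero set of this numerator, and let $Y_{t+1}$ be a $\Q$-irreducible component through $x$. B\'ezout's theorem gives the required bound for its degree.

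The construction stops at some $t \leq n$, and then one of two things happens. The first possibility is that $\xi_1$ is constant on $Z$. Then it is constant on every geometric component of $Y_t$, and it takes every conjugate of $j(\tau_1)$ as a value. Hence $\cl(\Delta_1) \leq \deg Y_t \leq \Theta^n$.

The second possibility is that, for some $i$, the closure of the image of $Z$ under $(\xi_1,\xi_i)$ is a curve that is not horizontal, not vertical, and not of the form $\Phi_m=0$. Let $Y \subseteq \C^2$ be the closure of the image of $Y_t$. It is a $\Q$-irreducible curve of degree $\delta \leq \Theta^n$, and each of its components contains a conjugate of $x':=(j(\tau_1),j(\tau_i))$. By Lemma \ref{split} there is a split prime $\ell \in (\Theta^n,2\Theta^n]$. Theorem \ref{edixhoven} shows that $Y \not\subseteq T_\ell Y$.

The curve $T_\ell Y$ is defined over $\Q$ by a product of $(\ell+1)^2$ values of the equation of $Y$. As in Lemma \ref{psilemma} (2), its degree is at most $2(\ell+1)^2\delta$. Since $Y$ is $\Q$-irreducible, $Y\cap T_\ell Y$ is finite, with at most $2(\ell+1)^2\delta^2 \leq 18\,\Theta^{4n}$ points. By (CM3) it contains $x'$, and hence all conjugates of $x'$. This proves (\ref{classbound}).

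Lemmas \ref{estimates} and \ref{split} give $\cl(\Delta_1) \gg D^{2/5}/\log D$ effectively. Therefore
\[
 \log D \leq C_2\,n^2(n+\log\log D).
\]
If $\log\log D \leq n$, then $\log D \leq 2C_2n^3$. Otherwise $\log D \leq 2C_2(\log\log D)^3$, which bounds $D$ effectively. In both cases $\log D \leq Cn^3$.
\end{proof}

As a consequence, we can count the special values in a group of finite rank by a bound that depends on the group only through its rank.

\begin{cor}
\label{count}
Grant Theorem \ref{zerofree}, and let $f$ be as in Theorem \ref{main}. There is $C=C(f)$ such that, for every subgroup $A \subseteq \C^\times$ of rank $r$, at most $\exp(C(r+1)^3)$ CM points of $Y(N)$ are mapped into $A$ by $f$.
\end{cor}
\begin{proof}
Let $B$ be the bound of Theorem \ref{main} (2) for the trivial group and $n=r+1$. There are $O(N^3B^2)$ CM points of $Y(N)$ with $|\Delta| \leq B$. Any $r+1$ elements of $A$ are multiplicatively dependent. So among the remaining CM points mapped into $A$, a subset with no two points $M$-linked has at most $r$ elements. Take a maximal such subset. Every remaining point is $M$-linked to one of its elements, and the number of points $M$-linked to a given one is bounded in terms of $M$ and $N$.
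\end{proof}

\begin{rem}[the hypotheses are necessary]
\label{sharp}
For $N>1$ one cannot take $M=1$ in general, since $j(z)j(Nz)$ takes the same value at $\tau$ and at $-1/(N\tau)$.

Next let $f$ be a modular unit of level $N$, and let $M$ be any positive integer. Choose a prime $p \equiv 1 \pmod N$ with $p \nmid M$. The $p$-th Hecke operator acts by $p+1$ on divisors supported on the cusps \cite{Drinfeld}. Hence, for its coset representatives $h_0,\dots,h_p$, the function $f^{-(p+1)}\prod_t f\circ h_t$ is a constant $c$. Any two of the points $\tau,h_0\tau,\dots,h_p\tau$ are joined by a cyclic isogeny of degree $p$ or $p^2$. If two of them were also $M$-linked, one of the curves would have a non-integral endomorphism of degree at most $p^2M$. This is impossible when $|\Delta(\tau)|$ is large. So the conclusion of Theorem \ref{main} (1) fails for $n=p+2$ and $A=c^{\Z}$. That conclusion therefore holds exactly for the nonzero modular functions that are not modular units.
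\end{rem}

\end{document}
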